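\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{thm*}{Theorem}

\newcommand{\oh}{\mathcal{O}_q(H(N))}
\newcommand{\boh}{\mathfrak{o}_q(H(N))}
\newcommand{\ogl}{\mathcal{O}_q(GL(N))}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tp}{{\tilde p}}
\newcommand{\hr}{\hat R}
\newcommand{\br}{\mathbf{r}}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mn}{\mathbb{N}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Mat}{Mat}
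\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title{On Wee Reflection Equation Algebras of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the wee reflection equation algebras of every shape, at both odd and even roots of unity, and present them using quantum minors. At odd roots of unity we show that each simple one with invertible quantum determinant is Morita equivalent to a De Concini--Kac reduced quantum group. This yields all irreducible representations of the reflection equation algebra on which the quantum determinant is non-zero.
\end{abstract}

\section{Introduction}

The \textit{reflection equation} arose in Cherednik's work on scattering on a half-line \cite{Ch}. The entries of its universal solution generate the \textit{reflection equation algebra} (REA), denoted $\oh$ for the standard $R$-matrix of $GL_N$. It is a comodule algebra over $U_q(\mathfrak{gl}_N)$, and it becomes $U_q(\mathfrak{gl}_N)$ when inverse square roots of its leading quantum minors are adjoined.

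Now let $q$ be a root of unity of order $p>2$. Cooke and Laugwitz \cite{CL} presented a finite dimensional quotient $\boh$, the \textit{small} REA, for $p$ odd. Moore \cite{Mo} proved three results about it for all $p$. It has a presentation by quantum minors. It is isomorphic to a small quantum group, after adjoining square roots if $p$ is even. Finally, it has $p^N$ irreducible representations.

Moore also introduced \textit{wee} REAs, the finite dimensional quotients of $\oh$ that are comodule algebras over the small quantum group. He organized them by the \textit{shapes} of \cite{DCM2}, which for us are partial permutation matrices $w$. The small REA has the identity shape. He gave further examples of big cell type and for $N=2$, and left open which relations are needed for a general shape. We answer this question and extend each of the three results. Call a wee REA \textit{simple} if it has no proper non-zero costable ideal.

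\begin{thm*}
Let $q\neq\pm1$ be any root of unity. Every simple wee REA has a unique shape. For each shape $w$, the wee REAs of shape $w$ correspond bijectively to the proper graded ideals of finite codimension in an explicit algebra $Q_w$ of $q$-commuting variables.
\end{thm*}

This is Theorem \ref{thm:class}. The resulting presentations and dimensions are in Corollary \ref{cor:pres}. The simple comodule algebras are exactly the indecomposable exact ones (see \cite[Section 2]{Su}), so this also determines all exact wee REAs.

For $p$ odd, a simple wee REA lies over a \textit{Frobenius matrix} $A\in M_N(\mc)$, and its shape is the $w$ with $A\in B_-wB_+$. Let $\ev(w)$ be the number of cycles of even length in $w$. For a permutation $w$ with $\inv(w)$ inversions, put $d(w)=\frac12(\inv(w)+\ev(w))$.

\begin{thm*}
Let $p$ be odd and $A\in B_-wB_+$. There are exactly $p^{\ev(w)}$ simple wee REAs over $A$. If $A$ is invertible, then each of them, $W$, satisfies
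\[
\Mat_{p^{d(w)}}(W)\simeq U_J,
\]
where $U_J$ is the De Concini--Kac reduced quantum group of $\mathfrak{gl}_N$ at the Jordan form $J$ of $A$. If the Jordan blocks have sizes $n_1,\dots,n_m$, then the number of irreducible representations of $\oh$ over $A$ is
\[
p^{\ev(w)}\prod_{k=1}^m\binom{p+n_k-1}{n_k}.
\]
\end{thm*}

For $A=1$ this gives back Moore's isomorphism and the number $p^N$. The isomorphism cannot be extended to singular $A$ (Remark \ref{rem:sing}). We do not classify the irreducibles over singular $A$, and we do not prove an analogue of the second theorem for even $p$.

Several ideas come from earlier work. The Frobenius centre of the REA is studied in \cite{GJS}, and the irreducibles for $N=2$ in \cite{BM}. That $U_A$ depends only on the conjugacy class of $A$ within the big cell goes back to \cite{DKP}. De Commer and Moore \cite{DCM1,Mo3} use representations of the quantum function algebra to move between shapes when $0<q<1$, and we adapt this to roots of unity. Our proof then splits a comodule algebra as a tensor product. Sugitani \cite{Su} recently proved such a splitting for quasitriangular comodule algebras over factorizable Hopf algebras, which corresponds to the case $A=1$.

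\subsection*{Contents}
Section \ref{sec:back} states the standard facts we use. Section \ref{sec:pres} classifies and presents the wee REAs of each shape. Section \ref{sec:morita} compares them with reduced quantum groups and describes their irreducible representations.

\subsection*{Notation}
We write $\tp$ for the order of $q^2$, and call $q$ odd or even according to the parity of $p$. We put $[k]=\{1,\dots,k\}$ and $K+i=K\cup\{i\}$, and write $\Sigma I$ for the sum of the elements of $I$. For subsets of $[N]$ of equal size, $K\le I$ means that the inequality holds entry by entry when both are listed increasingly. Pairs $(I,J)$ are compared componentwise. The symbol $\doteq$ denotes equality up to a non-zero scalar. The groups of invertible lower and upper triangular matrices are $B_-$ and $B_+$. We use Sweedler notation $\Delta(f)=f_1\otimes f_2$.

\section{Background}\label{sec:back}

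Our conventions agree with \cite{Mo}. General references are \cite{KS,Maj,PW}.

\subsection{$\mathcal{O}_q(M_N)$}
Let
\[
R=\sum_{i,j}q^{-\delta_{ij}}e_{ii}\otimes e_{jj}+(q^{-1}-q)\sum_{i<j}e_{ij}\otimes e_{ji},
\]
and let $\hr$ be $R$ followed by the flip. The bialgebra $\cM=\mathcal{O}_q(M_N)$ is generated by the entries of $X=(x_{ij})$, with $\hr X_1X_2=X_1X_2\hr$. Inverting the quantum determinant gives the Hopf algebra $\ogl$, with antipode $S$. The algebra $\cM$ is bigraded by $\deg x_{ij}=(e_i,e_j)$.

Order the positions $\gamma=(i,j)$ lexicographically, and let $\cM_{<\gamma}$ be generated by the variables before $x_\gamma$. The monomials $x^n$, written with later variables on the left, form a basis of $\cM$. For bihomogeneous $g\in\cM_{<\gamma}$ we have
\begin{equation}\label{eq:ore}
x_\gamma g\in\mc^\times gx_\gamma+\cM_{<\gamma}.
\end{equation}

The quantum minors satisfy $\Delta(X_{IJ})=\sum_KX_{IK}\otimes X_{KJ}$ and the Laplace expansions. For $k<i$ outside $K$ and $l<j$ outside $L$, they also satisfy
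\begin{equation}\label{eq:DJ}
X_{K+k+i,L+l+j}X_{KL}=c\,X_{K+i,L+j}X_{K+k,L+l}+c'X_{K+i,L+l}X_{K+k,L+j}
\end{equation}
with $c,c'\neq0$. This follows by applying the antipode of $\mathcal O_q(GL(|K|+2))$ to the expansion $da-q^{-1}bc$ of a $2\times2$ minor; see \cite{KL}.

Each $x_{ij}^\tp$ commutes with the generators up to sign, and is central if $q$ is odd. With $\epsilon=q^{\tp^2}=\pm1$, these elements generate a copy of $\mathcal O_\epsilon(M_N)$. Its $(I,J)$ minor is $X_{IJ}^\tp$, and $\Delta(x_{ij}^\tp)=\sum_kx_{ik}^\tp\otimes x_{kj}^\tp$. See \cite[Chapter 7]{PW}, and \cite[Section 2.2]{Mo} for even $q$.

\subsection{$\mathcal O_q(T(N))$ and its small version}
The Hopf algebra $U=\mathcal O_q(T(N))\simeq U_q(\mathfrak{gl}_N)^{\rm cop}$ is generated by the entries of $T^u=(t_{ab})_{a\le b}$ and $T^l=(t_{ab})_{a\ge b}$ and by the $t_{aa}^{-1}$. Its relations say that $\pi^u:X\mapsto T^u$ is a homomorphism, that $\pi^l:X\mapsto T^l$ is an anti-homomorphism, and that $T^u_2\hr T^l_2=T^l_1\hr T^u_1$. The minor $T^u_{IJ}=\pi^u(X_{IJ})$ vanishes unless $I\le J$, and $T^l_{IJ}=\pi^l(X_{IJ})$ vanishes unless $I\ge J$. For $I=J$ both equal $t^I:=\prod_{i\in I}t_{ii}$.

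Fix $\kappa\ge1$. The \textit{small quantum group} $\fu$ is the quotient of $U$ by $t_{aa}^{\kappa p}=1$ and $t_{ab}^\tp=0$ for $a\ne b$. It is pointed, with group of group-likes $\Gamma=\langle t_{aa}\rangle\simeq\mz_{\kappa p}^N$. The ordered monomials in the off-diagonal generators with exponents below $\tp$, multiplied by elements of $\Gamma$, form a basis.

We filter $\fu$ by $\mn^2$ with the lexicographic order, giving $t_{ab}$ degree $(a-b,0)$ if $a\ge b$ and $(0,b-a)$ if $a\le b$. The mixed relation says that upper and lower generators $q$-commute up to terms of smaller degree. So $\gr\fu$ has the same basis and the same two triangular subalgebras as $\fu$.

An element $b$ of a right $\fu$-comodule $V$ is \textit{semi-invariant} of weight $g\in\Gamma$ if its coaction is $b\otimes g$. We write $V_0$ for the span of the semi-invariants. It is the socle of $V$.

\subsection{The reflection equation algebra}
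The algebra $\cL=\oh$ is generated by the entries of $Z=(z_{ij})$, with $\hr Z_2\hr Z_2=Z_2\hr Z_2\hr$. Let $\br$ be the coquasitriangular form on $\cM$ with $\br(X_1,X_2)=R$. There is a linear isomorphism $\theta:\cM\to\cL$ with $\theta(X)=Z$ and
\begin{equation}\label{eq:theta}
\theta(fg)=\br^{-1}(f_1,g_1)\,\theta(f_2)\theta(g_3)\,\br(f_3,g_2).
\end{equation}
The quantum minors of $\cL$ are $Z_{IJ}=\theta(X_{IJ})$. There are coactions $\beta:Z\mapsto T^lZT^u$ of $U$ and $\Ad:Z\mapsto X^{-1}ZX$ of $\ogl$. Both are algebra maps, and
\begin{equation}\label{eq:coact}
\beta\theta(f)=\theta(f_2)\otimes\pi^l(f_1)\pi^u(f_3),\qquad \Ad\theta(f)=\theta(f_2)\otimes S(f_1)f_3
\end{equation}
(see \cite[Section 7.4]{Maj}, \cite{DCM1}). In particular
\begin{equation}\label{eq:minor}
\beta(Z_{IJ})=\sum_{(K,L)\le(I,J)}Z_{KL}\otimes T^l_{IK}T^u_{LJ}.
\end{equation}
From now on $\beta$ denotes the induced coaction of $\fu$. A \textbf{wee REA} is a non-zero finite dimensional quotient of $\cL$ to which $\beta$ descends.

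The vector representation $\pi$ of $\fu$ is given by $T^u\mapsto R_{12}$ and $T^l\mapsto R_{21}$, so $\pi(t_{ii})=q^{-e_{ii}}$. Put $\beta_\pi=(\id\otimes\pi)\beta$. Then $\beta_\pi(Z_1)=R_{21}Z_1R_{12}=\hr Z_2\hr$, so the reflection equation gives
\begin{equation}\label{eq:K}
Z\,\beta_\pi(b)=\beta_\pi(b)\,Z\qquad\text{for all }b\in\cL.
\end{equation}

\section{A Presentation of Wee Reflection Equation Algebras}\label{sec:pres}

In this section $q$ may be odd or even, and $\kappa$ is arbitrary.

\subsection{Semi-invariants and Frobenius elements}

\begin{lemma}\label{lem:normal}
Let $b$ be a semi-invariant of weight $\prod t_{ii}^{\lambda_i}$ in a quotient comodule algebra of $\cL$. Then $bz_{ij}=q^{\lambda_i-\lambda_j}z_{ij}b$. In a simple wee REA every non-zero semi-invariant is invertible.
\end{lemma}
\begin{proof}
The formula is \eqref{eq:K}, since $\beta_\pi(b)=b\,\mathrm{diag}(q^{-\lambda_i})$. It shows that the left and right ideals generated by $b$ agree. This ideal is costable, which gives the second claim.
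\end{proof}

It follows that $b$ $q$-commutes with $\theta(f)$ for each bihomogeneous $f$, and that coinvariants are central. Define the \textit{Frobenius elements} $\zeta_{ij}=\theta(x_{ij}^\tp)$.

\begin{lemma}\label{lem:theta}
Let $f\in\cM$ have bidegree $(\lambda,\mu)$.
\begin{enumerate}
\item $\theta(fX_{IJ})\in q^{\sum_{i\in I}(\lambda_i-\mu_i)}\theta(f)Z_{IJ}+\sum_{K<I}\cL Z_{KJ}$.
\item $\theta(fx_{ij}^\tp)=q^{\tp(\lambda_i-\mu_i)}\theta(f)\zeta_{ij}$, and $\zeta_{ij}$ is semi-invariant of weight $(t_{ii}t_{jj})^\tp$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functionals $\br^{\pm1}(\cdot,x_{cd})$ vanish for $c<d$. Hence $\br^{\pm1}(\cdot,X_{IK})=0$ unless $K\le I$, and $\br^{\pm1}(\cdot,X_{II})$ is the character $X\mapsto q^{\mp\sum_{i\in I}e_{ii}}$. Substituting in \eqref{eq:theta} gives (1).

For $c\neq d$ the matrix $\br^{\pm1}(X,x_{cd})$ has square zero. So $\br^{\pm1}(\cdot,x_{cd}^\tp)$ vanishes on the generators, and hence on $\cM$ by the formula for $\Delta(x_{cd}^\tp)$. Now (2) follows from \eqref{eq:theta} and \eqref{eq:coact}.
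\end{proof}

Write $\mc[M_N]=\mc[a_{ij}]$, with minors $D_{IJ}$. Twisting its product by the bicharacter $\epsilon^{\sum_{i>k}(\lambda_i\lambda'_k+\mu_i\mu'_k)}$ of the bigrading gives $\mathcal O_\epsilon(M_N)$, and the minors correspond. Composing with $\mathcal O_\epsilon(M_N)\subset\cM$ and with $\theta$ gives a linear injection
\[
\Fr:\mc[M_N]\to\cL,\qquad a_{ij}\mapsto\zeta_{ij},\qquad D_{IJ}\mapsto\theta(X_{IJ}^\tp).
\]

\begin{lemma}\label{lem:Fr}
Let $F,G\in\mc[M_N]$ be bihomogeneous.
\begin{enumerate}
\item $\Fr(F)$ is semi-invariant and $\Fr(F)\Fr(G)=\pm\Fr(FG)$. The sign is $+$ if $q$ is odd, or if one of the two bidegrees is even.
\item $\cL$ is a free right module over the image of $\Fr$, with basis $\theta(x^n)$, $0\le n_{ij}<\tp$.
\item Modulo the ideal generated by the $Z_{KL}$ with $(K,L)<(I,J)$, the minor $Z_{IJ}$ is semi-invariant and $Z_{IJ}^\tp\doteq\Fr(D_{IJ})$. For odd $q$ this is an equality.
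\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) follow from Lemma \ref{lem:theta}(2) and the monomial basis of $\cM$. By \eqref{eq:minor}, the ideal in (3) is costable and $Z_{IJ}$ is semi-invariant modulo it. Modulo the same ideal, Lemma \ref{lem:theta}(1) gives $\theta(X_{IJ}^n)=q^{\binom n2|I\setminus J|}Z_{IJ}^n$ by induction.
\end{proof}

Our relations will involve the $\zeta_{ij}$, so we express them through quantum minors. For $i\ne j$ we have $\zeta_{ij}\doteq z_{ij}^\tp$ by \cite[Proposition 4.23]{CL}. For the diagonal, put
\[
\sigma_j^{(k)}=\sum_{I\subseteq[k],\,|I|=j}q^{-2\Sigma I}Z_{II}.
\]
These are central in $\mathcal O_q(H(k))\subseteq\cL$ \cite{JW}. Let $\mathsf N$ be the Newton polynomial expressing the $\tp$-th power sum through the elementary symmetric functions. The next formula is in the spirit of the threading of \cite{BH}.

\begin{prop}\label{prop:newton}
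We have $\zeta_{11}+\dots+\zeta_{kk}=\mathsf N(\sigma_1^{(k)},\dots,\sigma_k^{(k)})$.
\end{prop}
\begin{proof}
We may take $k=N$. Let $V$ be a finite dimensional $\cM$-comodule. Let $c_V\in\cM$ be its quantum trace, in which a diagonal coefficient of weight $\lambda$ has the factor $q^{-2\sum i\lambda_i}$. It is additive on exact sequences, so it depends only on the character of $V$. It is also multiplicative on tensor products.

Each $c=c_V$ satisfies $c_2\otimes S(c_1)c_3=c\otimes1$. Since $\br^{-1}(f,g)=\br(S(f),g)$, equation \eqref{eq:theta} gives $\theta(cg)=\theta(c)\theta(g)$. Thus $V\mapsto\theta(c_V)$ defines a ring homomorphism on symmetric polynomials. The quantum exterior powers map to the $\sigma_j^{(N)}$. The comodule with matrix $(x_{ij}^\tp)$ has the $\tp$-th power sum as its character, and maps to $\sum\zeta_{ii}$.
\end{proof}

\subsection{Shapes}

A \textit{shape} is a set $w=\{(i_1,j_1),\dots,(i_r,j_r)\}$ of positions in distinct rows and columns, with $j_1<\dots<j_r$. We call these positions \textit{pivots}, and identify $w$ with a $0/1$ matrix. The cells $C_w=B_-wB_+$ partition $M_N(\mc)$.

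A position is \textit{free} if there is a pivot above it in its column or to its left in its row. We write $\nu$ for the number of free positions. A pair $(I,J)$ is \textit{null} if no subset of $w$ has row set $\le I$ and column set $\le J$. Let $\cI_w\subseteq\cL$ be generated by the null minors $Z_{IJ}$. It is costable by \eqref{eq:minor}.

Let $\Pi_{ij}$ be the set of pivots in $[i]\times[j]$. Let $P_{ij}$ be the quantum minor on the rows and columns of $\Pi_{ij}$, with $P_{ij}=1$ if $\Pi_{ij}$ is empty. Every pair strictly below the one defining $P_{ij}$ is null, so $P_{ij}$ is semi-invariant modulo $\cI_w$. We put $P_s=P_{Nj_s}$, and write $D_s$ for the corresponding classical minor. The $P_s$ are the shape minors of \cite{DCM2}.

The null minors $D_{IJ}$ vanish on $C_w$. By Gaussian elimination, the $a_\gamma$ with $\gamma$ free and the $D_s$ are coordinates identifying $C_w$ with $\mc^\nu\times(\mc^\times)^r$.

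\begin{defin}
A wee REA has \textbf{shape} $w$ if $\cI_w$ vanishes in it and $P_1,\dots,P_r$ are invertible. We put
\[
\cL_w=(\cL/\cI_w)[P_1^{-1},\dots,P_r^{-1}].
\]
We let $Q_w\subseteq\cL_w$ be generated by the $P_s^{\pm1}$ and the $\zeta_\gamma$ with $\gamma$ free.
\end{defin}

The wee REAs of shape $w$ are thus the non-zero finite dimensional quotient comodule algebras of $\cL_w$. The generators of $Q_w$ are $q$-commuting semi-invariants, so $Q_w$ is $\Gamma$-graded by weight.

For a position $\gamma=(i,j)$, let $K$ and $L$ be the rows and columns of $\Pi_{i-1,j-1}$, and put
\[
Y_\gamma=Z_{K+i,L+j}.
\]
If $\gamma$ is a pivot then $Y_\gamma=P_{ij}$. If $\gamma$ is neither a pivot nor free, then $Y_\gamma$ is null.

\begin{lemma}\label{lem:pivots}
In $\cL_w$, each $P_{ij}$ is a non-zero multiple of a Laurent monomial in $P_1,\dots,P_r$.
\end{lemma}
\begin{proof}
We claim that if $(i,j)$ is not a pivot, then $P_{ij}P_{i-1,j-1}\doteq P_{i-1,j}P_{i,j-1}$. The two sides have the same factors unless there are pivots $(k,j)$ and $(i,l)$ with $k<i$ and $l<j$. In that case $(K+k,L+l)$ is null. The claim then follows by applying $\theta$ to \eqref{eq:DJ} and using Lemma \ref{lem:theta}(1).

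If $(i,j)$ is a pivot, then $P_{i-1,j}=P_{i-1,j-1}$. Each $P_{Nj}$ is $1$ or some $P_s$. The lemma follows by descending induction on $i$ and ascending induction on $j$.
\end{proof}

\begin{lemma}\label{lem:shape}
Every simple wee REA has a unique shape.
\end{lemma}
\begin{proof}
Let $W$ be simple. For bihomogeneous $F$, the element $\Fr(F)$ is zero or invertible in $W$. So those $F$ for which it is zero span a bigraded prime ideal $\fp\subset\mc[M_N]$. Some cell $C_w$ meets the zero set of $\fp$ in a dense subset. Then the null $D_{IJ}$ lie in $\fp$, and the $D_s$ do not.

Suppose some null $Z_{IJ}$ is non-zero in $W$, and take a minimal one. By Lemma \ref{lem:Fr}(3) it is a semi-invariant with $Z_{IJ}^\tp=0$, contradicting Lemma \ref{lem:normal}. So $\cI_w$ vanishes in $W$. Then $P_s^\tp\doteq\Fr(D_s)$ is invertible, and $W$ has shape $w$.

By Lemma \ref{lem:pivots}, $|\Pi_{ij}|$ is the largest size of a minor in $[i]\times[j]$ that is non-zero in $W$. These numbers determine $w$.
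\end{proof}

\begin{lemma}\label{lem:Q}
Let $\fp_w$ be the ideal of $C_w$. Then $\cI_w$ is nilpotent modulo the ideal $\cL\Fr(\fp_w)$. The ordered monomials $\zeta^mP^\mu$, with $m\in\mn^\nu$ and $\mu\in\mz^r$, form a basis of $Q_w$.
\end{lemma}
\begin{proof}
List the null minors in an order refining $\le$. Modulo its predecessors, each is normal and has its $\tp$-th power in $\cL\Fr(\fp_w)$, by Lemmas \ref{lem:normal} and \ref{lem:Fr}(3). This proves nilpotency.

The algebra $Q_w$ is a quotient of an algebra $\tilde Q$ of $q$-commuting variables that has the stated basis. Now $\tilde Q$ is a domain, and is finite over the central subalgebra generated by the $\zeta_\gamma^2$ and $P_s^{\pm2\tp}$. So a non-zero kernel would meet this subalgebra. After clearing denominators and using Lemma \ref{lem:Fr}, we would get a non-zero polynomial $F$ in the $a_\gamma^2$ ($\gamma$ free) and the $D_s^2$ with $\Fr(F)\in\cI_w$.

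Then $\Fr(F^n)=\Fr(F)^n\in\cL\Fr(\fp_w)$ for large $n$. Lemma \ref{lem:Fr}(2) gives $F^n\in\fp_w$. This is impossible, because the $a_\gamma$ and $D_s$ are coordinates on $C_w$.
\end{proof}

\subsection{The classification}

Let $\mathcal E$ be the set of exponent vectors supported on the free positions, with entries in $\{0,\dots,\tp-1\}$. It has $\tp^\nu$ elements. The next three lemmas bound the size of $\cL_w$ over $Q_w$ from both sides.

\begin{lemma}\label{lem:span}
We have $\cL_w=\sum_{n\in\mathcal E}\theta(x^n)Q_w$.
\end{lemma}
\begin{proof}
Well-order the monomials lexicographically, with the latest position most significant. It suffices to show that for $n\notin\mathcal E$, the element $\theta(x^n)$ is a right $Q_w$-combination of images of smaller monomials. If $n_\gamma\ge\tp$ for a free $\gamma$, this is Lemma \ref{lem:theta}(2).

Otherwise $x^n=hx_\gamma^mg$, where $\gamma=(i,j)$ is not free, $m\ge1$, $h$ involves later variables, and $g\in\cM_{<\gamma}$. Expansion along the last row gives $X_{K+i,L+j}\in\mc^\times x_\gamma X_{KL}+\cM_{<\gamma}$. Together with \eqref{eq:ore}, this gives
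\[
x^nX_{KL}\in\mc^\times\, hx_\gamma^{m-1}g\,X_{K+i,L+j}+hx_\gamma^{m-1}\cM_{<\gamma}.
\]
The space $hx_\gamma^{m-1}\cM_{<\gamma}$ is spanned by monomials smaller than $x^n$. Apply $\theta$ and Lemma \ref{lem:theta}(1). The left side becomes a non-zero multiple of $\theta(x^n)P_{i-1,j-1}$. The first term on the right becomes a multiple of $\theta(hx_\gamma^{m-1}g)Y_\gamma$, where $Y_\gamma$ is $0$ or $P_{ij}$. Both $P_{i-1,j-1}$ and $P_{ij}$ are units of $Q_w$ by Lemma \ref{lem:pivots}, which completes the proof.
\end{proof}

Let $\fb(a,b)\subseteq\fu$ be generated by $\Gamma$ and the $t_{cd}$ with $a\le c<d\le b$.

\begin{lemma}\label{lem:pbw}
For all $a<b$ choose $m_{ab}\in t_{ab}\,\mc^\times\Gamma+\sum_{a<c<b}t_{ac}\,\fb(a+1,b)$. Then the products $\big(\prod m_{ab}^{n_{ab}}\big)g$, taken in increasing lexicographic order with $0\le n_{ab}<\tp$ and $g\in\Gamma$, form a basis of $\fb(1,N)$.
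\end{lemma}
\begin{proof}
By counting, it suffices to show that they span. This follows from the statement
\[
\fb(a,b)=\sum_{0\le n_c<\tp} m_{a,a+1}^{n_{a+1}}\cdots m_{ab}^{n_b}\;\fb(a+1,b),
\]
which we prove by induction on $b\ge a$. The case $b=a$ is trivial.

Put $F_n=\sum_{k\le n}\fb(a,b-1)\,t_{ab}^k\,\fb(a+1,b)$, so that $F_{\tp-1}=\fb(a,b)$. The $t_{ac}$ with $c>a$ $q$-commute with each other, and $\fb(a,b)$ is graded by the number of such factors. Modulo the right ideal $\sum_{a<c<b}t_{ac}\fb(a,b)$ we have $m_{ab}^n\doteq t_{ab}^ng$ for some $g\in\Gamma$. The degree $n$ part of this right ideal lies in $F_{n-1}$. Hence $m_{ab}^n\doteq t_{ab}^ng$ modulo $F_{n-1}$.

The element $t_{ab}$ $q$-commutes with the generators of $\fb(a+1,b-1)$. By induction, $F_n/F_{n-1}$ is therefore spanned by the spaces $m_{a,a+1}^{n_{a+1}}\cdots m_{a,b-1}^{n_{b-1}}t_{ab}^n\fb(a+1,b)$. By the previous paragraph we may replace $t_{ab}^n$ here by $m_{ab}^n$.
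\end{proof}

\begin{lemma}\label{lem:indep}
There is an order of the free positions with the following property. For any map of $\fu$-comodule algebras $\cL_w\to\cB$, the products $Y^n=\prod Y_\gamma^{n_\gamma}$, $n\in\mathcal E$, are right linearly independent over $\cB_0$.
\end{lemma}
\begin{proof}
Let $\gamma=(i,j)$ be free. We first find the leading term of $\beta(Y_\gamma)$ for the filtration of $\fu$. By \eqref{eq:minor}, it comes from the non-null pair $(I,J)\le(K+i,L+j)$ for which $(\Sigma I,\Sigma J)$ is lexicographically least. Every non-null pair of this kind lies above a subset of $\Pi_{ij}$ of size $|K|+1$.

If there is a pivot $(k,j)$ above $\gamma$, the unique such subset with least row sum is $\Pi_{i-1,j}$. Otherwise there is a pivot $(i,l)$ to the left of $\gamma$, and the only such subset is $\Pi_{ij}$. In these two cases the leading term is respectively
\[
P_{i-1,j}\otimes T^l_{K+i,K+k}\,t^{L+j}\qquad\text{or}\qquad P_{ij}\otimes t^{K+i}\,T^u_{L+l,L+j}.
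\]

In the second case, the elements of $L$ smaller than $l$ only contribute a group-like factor. Expanding the remaining minor along row $l$ shows that $T^u_{L+l,L+j}$ is an admissible choice of $m_{lj}$ in Lemma \ref{lem:pbw}. In the first case, $T^l_{K+i,K+k}$ is the image of an admissible $m_{ki}$ under the anti-isomorphism $t_{ab}\mapsto t_{ba}$ of the triangular subalgebras. Within each case, different positions give different index pairs.

List the positions of the first kind in decreasing order of $(k,i)$, followed by those of the second kind in increasing order of $(l,j)$. Then $\beta(Y^n)$ has leading term $u_n\otimes m_n\in\cB\otimes\gr\fu$. Here $u_n$ is invertible by Lemma \ref{lem:pivots}. The elements $m_ng$, for $n\in\mathcal E$ and $g\in\Gamma$, are linearly independent by Lemma \ref{lem:pbw}.

Suppose $\sum Y^nb_{n,g}=0$, where $b_{n,g}$ is semi-invariant of weight $g$ and not all $b_{n,g}$ vanish. Apply $\beta$, and take the largest degree of an $m_n$ with some $b_{n,g}\neq0$. We get $\sum u_nb_{n,g}\otimes m_ng=0$, summed over the $n$ of that degree. This is a contradiction.
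\end{proof}

\begin{thm}\label{thm:class}
Let $w$ be a shape with $\nu$ free positions. The map
\[
\fa\longmapsto\cL_w/\cL_w\fa
\]
is a bijection from the proper $\Gamma$-graded ideals of finite codimension in $Q_w$ to the wee REAs of shape $w$. The algebra attached to $\fa$ has dimension $\tp^\nu\dim(Q_w/\fa)$. It is simple if and only if $\fa$ is maximal among the proper graded ideals. Every simple wee REA arises in this way from a unique $w$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:Q}, $Q_w$ is a Noetherian domain. The right $Q_w$-module $\cL_w$ is generated by $\tp^\nu$ elements by Lemma \ref{lem:span}. It contains a free submodule of rank $\tp^\nu$ by Lemma \ref{lem:indep}. So the module of relations among the generators is a rank zero submodule of a free module, and hence vanishes. Thus $\cL_w$ is free on the $\theta(x^n)$, $n\in\mathcal E$, one of which is $1$.

Let $\fa$ be a graded ideal. By Lemma \ref{lem:normal}, $\cL_w\fa$ is a two-sided costable ideal. By freeness it meets $Q_w$ in $\fa$, and the quotient has the stated dimension.

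Conversely, let $W$ have shape $w$, and let $\fa$ be the kernel of $Q_w\to W$. It is graded, and $Q_w/\fa\subseteq W_0$. Lemma \ref{lem:indep} gives
\[
\dim W\ge\tp^\nu\dim W_0\ge\tp^\nu\dim(Q_w/\fa)=\dim(\cL_w/\cL_w\fa).
\]
Hence $W=\cL_w/\cL_w\fa$.

The bijection respects inclusions of ideals, and every non-zero quotient comodule algebra of $W$ has shape $w$. This gives the criterion for simplicity. The last claim is Lemma \ref{lem:shape}.
\end{proof}

\begin{corr}\label{cor:pres}
Let $w$ be a shape with $r$ pivots.
\begin{enumerate}
\item For $\kappa=1$, the relations
\[
Z_{IJ}=0\ \ ((I,J)\text{ null}),\qquad\zeta_\gamma=0\ \ (\gamma\text{ free}),\qquad P_s^p=1\ \ (1\le s\le r)
\]
define a wee REA of shape $w$ and dimension $p^r\tp^\nu$.
\item Choose a set $\Omega$ of free positions. Let $\Lambda$ be the kernel of the weight map $\mz^\Omega\times\mz^r\to\Gamma$ on the Laurent monomials $\zeta^mP^\mu$. Choose a character $\chi$ of the commutative algebra spanned by the monomials in $\Lambda$. Then the relations
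\[
Z_{IJ}=0\ \ ((I,J)\text{ null}),\qquad\zeta_\gamma=0\ \ (\gamma\notin\Omega\text{ free}),\qquad\zeta^mP^\mu=\chi(\zeta^mP^\mu)\ \ ((m,\mu)\in\Lambda)
\]
define a simple wee REA of dimension $\tp^\nu\,[\mz^\Omega\times\mz^r:\Lambda]$. Each simple wee REA of shape $w$ occurs exactly once.
\end{enumerate}
\end{corr}
\begin{proof}
Part (1) follows from the theorem and Lemma \ref{lem:Q}. For (2), each $\zeta_\gamma$ is zero or invertible in a simple quotient, which determines $\Omega$. The resulting quantum torus has central degree one part, by Lemma \ref{lem:normal}. So its maximal graded ideals are generated by the kernels of the characters $\chi$. The quotients are twisted group algebras of $(\mz^\Omega\times\mz^r)/\Lambda$.
\end{proof}

For the identity shape there are no null minors, and the free positions are the off-diagonal ones. Part (1) then reads $z_{ij}^\tp=0$ for $i\neq j$ and $Z_{[k],[k]}^p=1$. This is Moore's presentation of $\boh$.

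\section{Wee REAs and Reduced Quantum Groups}\label{sec:morita}

From now on $q$ is odd and $\kappa=1$. The $\zeta_{ij}$ are then central coinvariants. They act by a scalar matrix $A$, the \textit{Frobenius matrix}, in each simple wee REA and on each irreducible representation. The fibre
\[
\cL_A=\cL/(\zeta_{ij}-A_{ij})
\]
has dimension $p^{N^2}$ by Lemma \ref{lem:Fr}(2). By Lemma \ref{lem:Fr}(3), the quantum determinant satisfies $Z_{[N],[N]}^p=\det A$.

\begin{prop}\label{prop:odd}
Let $A\in C_w$. Then $\cI_w$ is nilpotent in $\cL_A$, and $\cL_A/\cI_w$ has the presentation
\[
Z_{IJ}=0\ \ ((I,J)\text{ null}),\qquad\zeta_\gamma=A_\gamma\ \ (\gamma\text{ free}),\qquad P_s^p=D_s(A).
\]
It is the product of the simple wee REAs over $A$. There are $p^{\ev(w)}$ of these, each of dimension $p^{\dim C_w-\ev(w)}$.
\end{prop}
\begin{proof}
Nilpotency follows from Lemma \ref{lem:Q}. Let $W'$ be defined by the displayed relations. They hold in $\cL_A/\cI_w$ by Lemma \ref{lem:Fr}(3). By Theorem \ref{thm:class}, $W'$ corresponds to a quotient of $Q_w$ that is a twisted group algebra of $\mz_p^r$. Its generators $P_sP_{s-1}^{-1}$, where $P_0=1$, have weights $t_{i_si_s}t_{j_sj_s}$.

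The edges $i_s\to j_s$ form disjoint paths and cycles. A product of the generators is coinvariant exactly when its exponents sum to zero at every vertex. As $p$ is odd, this forces zero on paths and odd cycles, and leaves one parameter for each even cycle. So the coinvariants of the twisted group algebra form a commutative twisted group algebra of $\mz_p^{\ev(w)}$. Its primitive idempotents are central. They split $W'$ into $p^{\ev(w)}$ simple factors of dimension $p^{\nu+r-\ev(w)}$.

By Lemmas \ref{lem:Fr}(3) and \ref{lem:pivots}, the Frobenius matrix of each factor has the rank conditions of $C_w$. It has the same coordinates as $A$, so it equals $A$. Hence $W'=\cL_A/\cI_w$.
\end{proof}

Let $A'\in B_-B_+$, and write $A'=\chi^l\chi^u$ with triangular factors having equal diagonals. The $t_{ab}^p$ are central in $U$. Setting them equal to the entries of $\chi^l$ and $\chi^u$ gives the \textit{reduced quantum group} $U_{A'}$ of De Concini and Kac \cite{DK}, of dimension $p^{N^2}$. For $A'=1$ we get $\fu$.

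By \eqref{eq:coact}, the homomorphism $Z\mapsto T^lT^u$ sends $(\zeta_{ij})$ to $A'$ and $Z_{[k],[k]}$ to $t_{11}^2\cdots t_{kk}^2$. Since $p$ is odd, its image in $U_{A'}$ contains each $t_{ii}^{\pm1}$. By Gaussian elimination it then contains each $t_{ab}$. Comparing dimensions gives
\begin{equation}\label{eq:big}
\cL_{A'}\simeq U_{A'}.
\end{equation}
This is a simple wee REA, by Proposition \ref{prop:odd} for the identity shape.

To leave the big cell we use duality. The algebra $\mathfrak o=\ogl/(x_{ij}^p-\delta_{ij})$ is dual to $\fu$ \cite{Ta}. The pairing satisfies $\langle u,X\rangle=\pi(u)$, $\langle uv,h\rangle=\langle u,h_1\rangle\langle v,h_2\rangle$ and $\langle u,hh'\rangle=\langle u_2,h\rangle\langle u_1,h'\rangle$. So right $\fu$-comodule algebras are the same as right $\mathfrak o$-module algebras, with $b\triangleleft X=\beta_\pi(b)$.

For a permutation $w$, the number $d(w)$ is an integer, because $w$ has sign $(-1)^{\ev(w)}$.

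\begin{thm}\label{thm:morita}
Let $W$ be a simple wee REA with invertible Frobenius matrix $A\in C_w$. For every $A'\in B_-B_+$ conjugate to $A$, there is an algebra isomorphism
\[
\Mat_{p^{d(w)}}(W)\simeq U_{A'}.
\]
\end{thm}
\begin{proof}
Write $A'=g^{-1}Ag$. The algebra $\ogl/(x_{ij}^p-g_{ij})$ is non-zero and finite dimensional, so it has a representation $\ogl\to E=\Mat_n(\mc)$. Put $\cB=W\otimes E$, and let
\[
\psi:\cL\to\cB,\qquad Z\mapsto X^{-1}ZX,
\]
be induced by $\Ad$. By \eqref{eq:coact}, $\psi$ sends $(\zeta_{ij})$ to $A'$, so it factors through $\cL_{A'}$.

\textit{Step 1: $\cB$ is a simple comodule algebra.} For $h\in\ogl$ define
\[
(b\otimes y)\triangleleft h=(b\triangleleft h_2)\otimes S(h_1)\,y\,h_3 .
\]
This makes $\cB$ a right module algebra. The element $x_{ij}^p$ acts as $(g^{-1}g)_{ij}=\delta_{ij}$. So the action factors through $\mathfrak o$, and $\cB$ is a $\fu$-comodule algebra. In matrix form,
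\begin{equation}\label{eq:act}
(b\otimes y)\triangleleft X=X^{-1}\beta_\pi(b)\,y\,X .
\end{equation}
Every ideal of $\cB$ has the form $I\otimes E$. If it is costable, then \eqref{eq:act} shows that $I$ is costable. Hence $\cB$ is simple.

\textit{Step 2: $\psi$ is equivariant.} The relations $R_{12}X_1X_2=X_2X_1R_{12}$ and $R_{21}X_2X_1=X_1X_2R_{21}$ give
\[
\psi(Z_1)\triangleleft X_2=X_2^{-1}X_1^{-1}R_{21}Z_1R_{12}X_1X_2=R_{21}X_1^{-1}Z_1X_1R_{12}=\psi(Z_1\triangleleft X_2).
\]
Since $\cL$ is generated by the entries of $Z$, and $\mathfrak o$ by those of $X$, this suffices.

\textit{Step 3: the coinvariants $C$ of $\cB$ commute with $\psi(\cL)$.} By \eqref{eq:K}, $Z$ commutes with $\beta_\pi(b)y$. So by \eqref{eq:act}, $\psi(Z)$ commutes with $c\triangleleft X$ for every $c\in\cB$. For $c\in C$ the latter is $c$ times the identity matrix.

\textit{Step 4: $\cB\simeq\cL_{A'}\otimes C$.} Use the identity shape. The elements $P^\mu$, with $0\le\mu_s<p$, are invertible semi-invariants, and each weight occurs among them once. Hence $\cB_0=\bigoplus_\mu\psi(P^\mu)C$. By Lemma \ref{lem:indep} and a dimension count, the $Y^mP^\mu$ with $m\in\mathcal E$ form a basis of $\cL_{A'}$. The same lemma shows that the algebra map $\cL_{A'}\otimes C\to\cB$ is injective.

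The socle $\cB_0$ is isomorphic to $C\otimes\mc\Gamma$, which is the socle of the injective comodule $C\otimes\fu$. So $\cB$ embeds in $C\otimes\fu$, and $\dim\cB\le p^{N^2}\dim C$. The map is therefore bijective.

\textit{Step 5: conclusion.} Every ideal of $C$ gives a costable ideal of $\cB$. So $C\simeq\Mat_k(\mc)$ for some $k$, by Step 1. With \eqref{eq:big} we get
\[
\Mat_n(W)\simeq\Mat_k(U_{A'}).
\]
Since $\dim C_w=N^2-\inv(w)$, Proposition \ref{prop:odd} gives $\dim W=p^{N^2-2d(w)}$. Therefore $n=kp^{d(w)}$. For finite dimensional algebras, $\Mat_k$ can be cancelled by the Krull--Schmidt theorem.
\end{proof}

\begin{exmp}
Let $N=2$ and let $w$ be the transposition. Then $\cL_w=\mc[z_{12}^{\pm1},z_{21}^{\pm1},z_{22}]$ and $d(w)=1$. The $p$ simple wee REAs over $A$ are distinguished by the value of $z_{12}z_{21}^{-1}$. Each is commutative of dimension $p^2$, and the $p\times p$ matrices over it form $U_{A'}$.
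\end{exmp}

\subsection{Representations of the Reflection Equation Algebra}

It remains to list the irreducibles of a reduced quantum group. The following lemma is the quantum form of the argument of Friedlander and Parshall for standard Levi form \cite{FP}. We claim no novelty for it, and include a proof for completeness.

\begin{lemma}\label{lem:levi}
Let $J$ be an invertible lower triangular Jordan matrix, with blocks of sizes $n_k$ and eigenvalues $c_k$. The irreducible $U_J$-modules correspond bijectively to the choices, for each $k$, of a multiset of $n_k$ $p$-th roots of $c_k$.
\end{lemma}
\begin{proof}
Let $\Theta=\{i:J_{i+1,i}\ne0\}$, and choose $\chi^u$ diagonal. In $U_J$, the $t_{i+1,i}$ with $i\in\Theta$ are invertible, and all other off-diagonal generators are nilpotent. In either triangular subalgebra, each generator is normal modulo those farther from the diagonal. So in each of them the nilpotent generators generate a nilpotent ideal. Call the lower one $\mathfrak n$.

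Every irreducible is thus a quotient of a baby Verma module $M(\xi)$. It is generated by a vector $v$ with $t_{ab}v=0$ for $a<b$ and $t_{ii}v=\tau_iv$. Here $\xi_i=q^{-2i}\tau_i^2$ is an arbitrary $p$-th root of $J_{ii}$, and it determines $\tau_i$.

The space $M(\xi)/\mathfrak nM(\xi)$ is spanned by the vectors $\prod_{i\in\Theta}t_{i+1,i}^{m_i}v$ with $0\le m_i<p$. They have distinct weights, and the invertible $t_{i+1,i}$ permute their spans transitively. So this space is irreducible over the lower triangular subalgebra. By Nakayama's lemma, $M(\xi)$ has a unique irreducible quotient $V(\xi)$.

Let $i\in\Theta$, and write $\xi_i/\xi_{i+1}=q^{2m}$ with $0\le m<p$. The vector $t_{i+1,i}^mv$ is non-zero in $V(\xi)$. We have
\[
[t_{i,i+1},t_{i+1,i}]=(1-q^2)(t_{i+1,i+1}^2-t_{ii}^2),
\]
and the other $t_{j,j+1}$ $q$-commute with $t_{i+1,i}$. It follows that this vector is killed by all upper generators. Its parameter is $\xi$ with $\xi_i$ and $\xi_{i+1}$ exchanged. Hence $V(\xi)$ depends only on the multisets.

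Conversely, grade $U_J$ by giving $t_{ab}$ the degree $e_k-e_{k'}$ when $a$ lies in block $k$ and $b$ in block $k'$. Then $V(\xi)$ is graded, with $v$ in degree zero. Let $V^+$ be the common kernel of the generators above the diagonal blocks. It is graded and contains the degree zero part. Each non-zero homogeneous vector of $V^+$ generates $V(\xi)$, so by the PBW basis it has degree zero. Thus $V^+$ is generated by $v$ over the block diagonal subalgebra.

Under $Z\mapsto T^lT^u$, the central elements $\sigma_j$ of a block act on $v$, and hence on $V^+$, by scalars. Up to fixed powers of $q$, these are the elementary symmetric functions of the $\xi_i$ in that block. Since $V^+$ was defined without reference to $\xi$, the module determines the multisets.
\end{proof}

\begin{thm}\label{thm:irr}
Let $q$ be odd. The irreducible representations of $\oh$ with non-zero quantum determinant correspond bijectively to the triples $(A,W,\xi)$. Here $A\in GL_N(\mc)$ lies in some cell $C_w$, and $W$ is one of the $p^{\ev(w)}$ simple wee REAs over $A$. The datum $\xi$ assigns to each Jordan block of $A$, of size $n_k$ and eigenvalue $c_k$, a multiset of $n_k$ $p$-th roots of $c_k$. The corresponding representation has dimension $p^{-d(w)}\dim V(\xi)$. In particular, there are
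\[
p^{\ev(w)}\prod_k\binom{p+n_k-1}{n_k}
\]
irreducibles over $A$.
\end{thm}
\begin{proof}
Such a representation factors through $\cL_A$ for a unique invertible $A$. By Proposition \ref{prop:odd}, it factors through exactly one simple wee REA over $A$. Now apply Theorem \ref{thm:morita} with $A'$ the Jordan form of $A$, followed by Lemma \ref{lem:levi}.
\end{proof}

\begin{remark}\label{rem:sing}
Invertibility of $A$ cannot be dropped from Theorem \ref{thm:morita}. For $N=2$ and $A=e_{12}$, Propositions \ref{prop:newton} and \ref{prop:odd} give the simple wee REA
\[
\mc[z_{12},z_{22}]/(z_{12}^p-1,\ z_{22}^p).
\]
It has $p$ irreducibles and is not semisimple. By Theorem \ref{thm:irr} and \eqref{eq:big}, a reduced quantum group of $\mathfrak{gl}_n$ has $p$ irreducibles only when $n=1$, and it is then semisimple. So this wee REA is not Morita equivalent to any of them.
\end{remark}

\begin{thebibliography}{99}
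\bibitem{BM} S.~Bera and S.~Mukherjee. Dipper Donkin quantized matrix algebra and reflection equation algebra at root of unity. arXiv:2206.09580.
\bibitem{BH} F.~Bonahon and V.~Higgins. Central elements in the $SL_d$-skein algebra of a surface. \textit{Math. Z.} 308 (2024).
\bibitem{Ch} I.~Cherednik. Factorizing particles on a half-line and root systems. \textit{Theoret. Math. Phys.} 61 (1984).
\bibitem{CL} J.~Cooke and R.~Laugwitz. Presentations for small reflection equation algebras of type A. arXiv:2412.16004.
\bibitem{DCM1} K.~De Commer and S.~T.~Moore. Representation theory of the reflection equation algebra I: A quantization of Sylvester's law of inertia. arXiv:2404.03640.
\bibitem{DCM2} K.~De Commer and S.~T.~Moore. Representation theory of the reflection equation algebra II: Theory of shapes. 2024.
\bibitem{DK} C.~De Concini and V.~G.~Kac. Representations of quantum groups at roots of 1. \textit{Progr. Math.} 92, Birkh\"auser, 1990.
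\bibitem{DKP} C.~De Concini, V.~G.~Kac and C.~Procesi. Quantum coadjoint action. \textit{J. Amer. Math. Soc.} 5 (1992).
\bibitem{FP} E.~M.~Friedlander and B.~J.~Parshall. Deformations of Lie algebra representations. \textit{Amer. J. Math.} 112 (1990).
\bibitem{GJS} I.~Ganev, D.~Jordan and P.~Safronov. The quantum Frobenius for character varieties and multiplicative quiver varieties. arXiv:1901.11450.
\bibitem{JW} D.~Jordan and N.~White. The center of the reflection equation algebra via quantum minors. arXiv:1709.09149.
\bibitem{KS} A.~Klimyk and K.~Schm\"udgen. \textit{Quantum Groups and Their Representations}. Springer, 1997.
\bibitem{KL} D.~Krob and B.~Leclerc. Minor identities for quasi-determinants and quantum determinants. \textit{Comm. Math. Phys.} 169 (1995).
\bibitem{Maj} S.~Majid. \textit{Foundations of Quantum Group Theory}. Cambridge University Press, 1995.
\bibitem{Mo} S.~T.~Moore. On a small version of the reflection equation algebra. arXiv:2606.07136.
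\bibitem{Mo3} S.~T.~Moore. Representation theory of the reflection equation algebra III: Classification of irreducible representations. arXiv:2506.16866.
\bibitem{PW} B.~Parshall and J.~Wang. Quantum linear groups. \textit{Mem. Amer. Math. Soc.} 439 (1991).
\bibitem{Su} R.~Sugitani. Reflective algebras over factorizable Hopf algebras. arXiv:2611.04326.
\bibitem{Ta} M.~Takeuchi. Some topics on $GL_q(n)$. \textit{J. Algebra} 147 (1992).
\end{thebibliography}

\end{document}
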